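# Complete even–odd classification of reentrant topological windows in a Su–Schrieffer–Heeger chain with arbitrary hopping modulation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which reentrant topological windows a bounded modulation $\lambda f$ of the intracell hopping can induce in a trivial Su–Schrieffer–Heeger chain with hopping ratio $t>1$. For the profile $\tanh(\beta\cos^n x)/\tanh\beta$, we prove that there is at most one window with $\lambda>0$ for every $n$ and $\beta$, and we give its exact existence threshold. We then treat all profiles. A prescribed finite union of intervals of $\lambda$, with closure $K$, is the topological set of some modulation if and only if $\ln t<g_K(0)$, where $g_K$ is the Green function of the complement of $K$. A zero-mean polynomial in $\cos x$ always suffices. Sums of odd powers realize exactly the symmetric admissible patterns, and non-negative sums of even powers realize exactly the positive ones. A sum rule bounds the total logarithmic width of the windows with $\lambda>0$ by $2\ln[(t+1)/(t-1)]$ for any modulation, and by $\ln[(t^2+1)/(t^2-1)]$ in the odd class. Both bounds are optimal. All results are analytical.

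## 1. Introduction

Disorder can turn a trivial insulator into a topological one [1,2]. The Su–Schrieffer–Heeger (SSH) chain is the simplest setting for this topological Anderson insulator (TAI), because its phase is decided by a product of hopping amplitudes [3,4]. Quasiperiodic hopping has a similar effect, and the phase diagram for a single cosine is known exactly [5,6].

More structured modulations give richer diagrams. Refs. [7,8] found repeated topological transitions in generalized quasiperiodic chains, and Ref. [9] found them with longer-range hopping. Ref. [10] showed that multivalued Bernoulli disorder produces several disconnected windows, and studied how their widths and positions change with the distribution.

The closest work is that of Niu, Liu and Xu [11], who considered

$$
f_{n,\beta}(x)=\frac{\tanh(\beta\cos^n x)}{\tanh\beta},\qquad f_{n,0}(x)=\cos^n x. \tag{1}
$$

They found that odd powers can induce reentrance from both trivial regions $t_1>1$ and $t_1<-1$, and even powers only from the second. They attributed this to the dc component and support of the profile. Their analytical boundaries cover $n\le4$ at $\beta=0$ and the limit $\beta\to\infty$. In the other cases the existence and number of windows were examined numerically.

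Those works compute the windows of chosen modulations. Here we characterize the window patterns of all bounded modulations. Theorem 1 completes the classification for Eq. (1) at every $n$ and $\beta$. Theorem 2, our main result, is a necessary and sufficient condition for a pattern to occur, both in general and within each parity class. Theorem 3 gives the largest total width in each class.

Our tools come from potential theory. The necessity in Theorem 2 is the classical Bernstein–Walsh argument [12], and $e^{-g_K(0)}$ is known as the convergence factor of residual polynomials [13,14]. Theorem 3 is a multiplicative counterpart of Pólya's bound on the set where a monic polynomial is small [15]. To our knowledge, the exact realization of prescribed windows and the optimal bounds on reentrance are new.

Section 2 fixes the model and Section 3 presents the classification. Section 4 applies it to circuits, and Section 5 concludes. The proofs are in Appendices A–C.

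## 2. Model and topological criterion

The Hamiltonian is

$$
H=\sum_j\omega_j\big(c^\dagger_{j,B}c_{j,A}+\mathrm{h.c.}\big)+t_2\sum_j\big(c^\dagger_{j+1,A}c_{j,B}+\mathrm{h.c.}\big),\qquad \omega_j=t_1+\lambda f_j, \tag{2}
$$

with $t_2=1$. A *modulation* is a bounded real sequence $f_j$ with value distribution $\mu$. The main case is $f_j=f(2\pi\alpha j+\varphi)$ with irrational $\alpha$. Then $\mu$ is the distribution of $f(x)$ for uniform $x$, and we denote averages over $x$ by $\langle\cdot\rangle$. Stationary ergodic random sequences and finite chains are also allowed. For a finite chain, $\mu$ is the empirical distribution.

The real-space indicator $Q$ equals one when $\prod_j|\omega_j|<1$ [3]. Accordingly, we call the chain topological when the zero-mode exponent [4]

$$
\gamma(\lambda)=\int\ln|t_1+\lambda y|\,d\mu(y) \tag{3}
$$

is negative. The inverse localization length of Ref. [11] is $\nu=|\gamma|$.

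For fixed $\lambda$, the ergodic theorem gives $N^{-1}\sum_{j\le N}\ln|\omega_j|\to\gamma$ for almost every phase or sample. For continuous $f$ and $t_1\ne0$, convergence also holds for every $\varphi$ in $L^1_{\rm loc}(d\lambda)$. This follows from equidistribution, since $y\mapsto\ln|t_1+\lambda y|$ is continuous into that space.

For continuous $f$, the condition $\gamma<0$ also implies a bulk gap. The chiral block of $H$ is $S(1+S^{-1}\omega)$, where $S$ is the shift. Uniform equidistribution applied to $\ln(|\omega|+\epsilon)$ gives $\|(S^{-1}\omega)^N\|<1$ for large $N$, so the block is invertible.

Since $\gamma$ is invariant under $(t_1,\lambda)\to(-t_1,-\lambda)$, we set $t_1=-t$ with $t>0$ and allow both signs of $\lambda$. Negative $\lambda$ then describes positive modulation strength at $t_1=+t$. We write

$$
\gamma(\lambda)=\ln t+G(\lambda/t),\qquad G(u)=\int\ln|1-uy|\,d\mu(y),\qquad W=\{\lambda\in\mathbb R:\gamma(\lambda)<0\}. \tag{4}
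$$

The set $W$ is open. For $t>1$, its components are the *reentrant windows*. A modulation belongs to the *even class* if $f\ge0$, and to the *odd class* if $\mu$ is symmetric under $y\to-y$. These classes contain Eq. (1) for even and odd $n$, respectively.

## 3. Phase diagrams

### 3.1. Integer powers at arbitrary $n$ and $\beta$

**Theorem 1.** *Let $f=f_{n,\beta}$ with $n\ge1$ and $0\le\beta<\infty$, and define*

$$
t_c(n,\beta)=\exp\big[-\langle\ln(1-f_{n,\beta})\rangle\big]\in(1,\infty). \tag{5}
$$

*Let $\lambda>0$. For odd $n$ with either sign of $t_1$, and for even $n$ with $t_1<0$:*

1. *If $0<|t_1|\le1$, the chain is topological exactly on an interval $0<\lambda<\lambda_+$.*
2. *If $1<|t_1|<t_c$, there is exactly one window $(\lambda_-,\lambda_+)$, and $0<\lambda_-<|t_1|<\lambda_+<\infty$.*
3. *If $|t_1|\ge t_c$, there is no window.*

*For even $n$ and $t_1>0$, the exponent $\gamma$ increases strictly with $\lambda$, and there is no reentrance.*

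The window therefore always closes at $\lambda=|t_1|=t_c$. This point lies on the line where the hopping profile first acquires a zero.

At $\beta=0$ the whole diagram is explicit for every $n$:

$$
G(u)=\sum_{\kappa^n=u}\ln\left|\frac{1+\sqrt{1-\kappa^2}}{2}\right|,\qquad
t_c(n,0)=\frac{2^n}{\prod_{\ell=0}^{n-1}\big|1+\sqrt{1-e^{4\pi i\ell/n}}\big|}. \tag{6}
$$

The sum runs over the $n$ complex roots, and square roots have non-negative real part. The boundaries are the curves $(t,\lambda)=e^{-G(u)}(1,u)$. The first thresholds are

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $t_c(n,0)$ | $2$ | $4$ | $1.517$ | $16(3-2\sqrt2)\approx2.745$ | $1.385$ | $2.300$ |

These reproduce the values $2$, $4$, $1.5$ and $2.74$ reported in Ref. [11] for $n\le4$.

Put $q=1$ for even $n$ and $q=2$ for odd $n$, and let $M_n=\langle|\cos x|^n\rangle$. The threshold increases continuously and strictly with $\beta$, and it decreases strictly under $n\to n+2$. Its limiting forms are

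$$
\ln t_c(n,0)\sim\frac{\zeta(3/2)}{q^{3/2}}\sqrt{\frac{2}{\pi n}}\quad(n\to\infty),\qquad
t_c(n,\beta)\sim\tfrac12e^{2M_n\beta/q}\quad(\beta\to\infty). \tag{7}
$$

Hence, for $|t_1|>t_c(n,0)$ on the allowed side, there is a unique $\beta_c$ such that a window exists exactly when $\beta>\beta_c$. Theorem 1 and Eqs. (6) and (7) are proved in Appendix A.

### 3.2. Arbitrary profiles

A *pattern* is a set

$$
W_*=\bigcup_{i=1}^k(a_{2i-1},a_{2i}),\qquad a_1<a_2<\dots<a_{2k},
$$

whose closure $K$ does not contain $0$. Let $g_K$ be the Green function of $\mathbb C\setminus K$ with pole at infinity. Its value at the origin is [16]

$$
g_K(0)=\left|\int_{a}^{0}\frac{P(r)\,dr}{\sqrt{R(r)}}\right|,\qquad R(r)=\prod_{i=1}^{2k}(r-a_i). \tag{8}
$$

Here $a$ is the endpoint nearest to $0$. The polynomial $P$ is monic of degree $k-1$, and is fixed by requiring that $P/\sqrt R$ integrate to zero over each bounded gap of $K$.

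**Theorem 2.** *Let $t>1$, and let $W_*$ be a pattern.*

1. *If $\ln t\ge g_K(0)$, no modulation is topological throughout $W_*$.*
2. *If $\ln t<g_K(0)$, there is a polynomial in $\cos x$ with zero mean for which $W=W_*$ exactly.*
3. *Suppose that $\ln t<g_K(0)$. Then $W_*$ is the topological set of an odd-class modulation if and only if $W_*=-W_*$. It is the topological set of an even-class modulation if and only if $W_*\subset(0,\infty)$. In these two cases the profile can be taken to be a finite sum of odd powers of $\cos x$, or a non-negative finite sum of positive even powers, respectively.*

The proof is in Appendix B. Finite superpositions of integer powers thus produce every pattern that any bounded disorder can produce. We impose no normalization on $f$. Normalizing to $\max|f|=1$ multiplies all endpoints by a common factor, which leaves $g_K(0)$ unchanged.

For $K=[a,b]$ with $0<a<b$, one has $g_K(0)=\ln[(\sqrt b+\sqrt a)/(\sqrt b-\sqrt a)]$. Adjoining the mirror interval $[-b,-a]$ changes this to $\frac12\ln[(b+a)/(b-a)]$. A single window $(a,b)$ on the positive axis is therefore realizable if and only if

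$$
\frac ba<\left(\frac{t+1}{t-1}\right)^2\quad\text{(even class)},\qquad
\frac ba<\frac{t^2+1}{t^2-1}\quad\text{(odd class)}. \tag{9}
$$

As an example with two windows, take $W_*=(1,2)\cup(3,4)$. Then $K=\{\lambda:|\lambda^2-5\lambda+5|\le1\}$ and $g_K(0)=\frac12\operatorname{arccosh}5$. This pattern occurs for a trivial chain if and only if $t<\sqrt2+\sqrt3$.

The value $g_K(0)$ diverges when the intervals shrink to points. Both classes therefore admit any number of windows, at any prescribed positive locations and any $t>1$, provided the windows are narrow enough.

### 3.3. Total width of the windows

Define the scale-independent width

$$
\mathcal L=\int_{W\cap(0,\infty)}\frac{d\lambda}{\lambda}.
$$

It is the sum of $\ln(\lambda_+/\lambda_-)$ over all positive windows, of which there may be infinitely many.

**Theorem 3.** *Let $t>1$. Every modulation satisfies the first inequality below, and every odd-class modulation satisfies the second:*

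$$
\mathcal L<2\ln\frac{t+1}{t-1},\qquad\qquad \mathcal L<\ln\frac{t^2+1}{t^2-1}. \tag{10}
$$

*The first bound is the exact supremum in the even class, and also among zero-mean profiles. The second is the exact supremum in the odd class.*

These bounds follow from an identity proved in Appendix C. For a nonzero even-class modulation, let $p(\lambda)$ be the fraction of cells in which $\omega_j$ and $t_1$ have opposite signs. Then

$$
\int_0^\infty\theta(\lambda)\,\frac{d\lambda}{\lambda}=\pi\ln\frac{t+1}{t-1},\qquad
\theta=\arg\big[\sinh\gamma(\lambda)+i\sin\pi p(\lambda)\big]\in[0,\pi]. \tag{11}
$$

The right-hand side does not depend on the modulation, and $\theta>\pi/2$ in the topological phase. All windows therefore share one fixed total, and splitting a window cannot raise the optimum.

In the $\beta\to\infty$ limit of Ref. [11], the windows are $(t-1,t+1)$ for even $n$ and $(\sqrt{t^2-1},\sqrt{t^2+1})$ for odd $n$. Each has exactly half the optimal width of its class.

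### 3.4. Even–odd effect: the role of the dc component and support

For large $t$, the two bounds in Eq. (10) behave as $4/t$ and $2/t^2$. This is the quantitative form of the even–odd distinction, and it holds for all profiles.

The odd-class restriction comes from the symmetry of the whole distribution, and not from its mean. By Theorem 2, at any fixed $t>1$ a zero-mean profile can reproduce every even-class pattern, with no window at all on the opposite side.

The mean does control the onset near $t=1$, through the expansion

$$
G(u)=-\sum_{\ell\ge1}\frac{\langle f^\ell\rangle}{\ell}\,u^\ell\qquad(|u|\max|f|<1). \tag{12}
$$

Thus a fixed nonzero profile with zero mean is reentrant on both sides when $t$ is close enough to $1$. Equation (12) also shows that the phase diagram determines all moments of $\mu$, and hence $\mu$ itself. In particular, the diagram is symmetric under $t_1\to-t_1$ if and only if the modulation is in the odd class.

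Non-negativity is sufficient for one-sided reentrance, but it is not necessary. The profile $f=b+\cos x$ with $1/2\le b<1$ changes sign. Here $G(-u)$ vanishes at $u=0$, is concave on $[0,1/(1-b)]$, and equals $\ln(u/2)\ge0$ for larger $u$. So $G(-u)\ge0$ for all $u\ge0$, and there is no reentrance from any $t_1>1$.

## 4. Electrical-circuit implementation

In the circuit proposed in Ref. [11], each hopping is a capacitance ratio, so any profile can be programmed. Two explicit choices approach the optimal widths:

$$
f_{\rm e}(x)=\frac{t}{a\cos^2x+b\sin^2x},\qquad
f_{\rm o}(x)=\frac{t\,\operatorname{sgn}(\cos x)}{\sqrt{a^2\cos^2x+b^2\sin^2x}}. \tag{13}
$$

The denominator of $f_{\rm e}$ follows the arcsine law on $[a,b]$, whose logarithmic potential is constant on that interval. The same holds for the squared denominator of $f_{\rm o}$ on $[a^2,b^2]$. For all $\lambda\in[a,b]$, therefore,

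$$
\gamma_{\rm e}=\ln t-\ln\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a},\qquad
\gamma_{\rm o}=\ln t-\frac12\ln\frac{b+a}{b-a}. \tag{14}
$$

These exponents are negative precisely under Eq. (9). The edge-mode localization length is then constant across $[a,b]$.

Component tolerances can be included exactly. Suppose every hopping has a relative error of at most $\delta<1$. The worst-case increase of $\gamma$ is $\ln[(1+\delta)/(1-\delta)]$. Up to a rescaling of $f$, this amounts to replacing $t$ by

$$
t_\delta=t\,\frac{1+\delta}{1-\delta}.
$$

Theorems 2 and 3, with $t_\delta$ in place of $t$, thus describe the windows that survive every such error. For $t=2$, the limiting ratios $b/a$ are $9$ and $5/3$ in the two classes. With $\delta=5\%$, they become about $7.03$ and $1.51$.

Theorem 2(1) and Eq. (10) hold at every chain length. The realization statements concern the thermodynamic limit.

## 5. Conclusion

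We have classified the finite patterns of reentrant windows that a bounded modulation of the intracell hopping can produce. A single saturated integer power gives at most one window at positive strength, with the threshold (5). Sums of powers give every pattern with $\ln t<g_K(0)$, and no bounded modulation gives any other. Parity restricts the pattern to be symmetric or one-sided, and it sets the optimal total width.

Our construction does not give the smallest polynomial degree needed for a pattern. Chains with modulated intercell hopping or longer-range hopping are also outside the present analysis.

## Appendix A. Zero-mode exponent for integer-power modulation

### A.1. Proof of Theorem 1

Put $v=\cos^2x$ and $\phi(v)=\tanh(\beta v^{n/2})/\tanh\beta$, with $\phi=v^{n/2}$ at $\beta=0$. Then $|f|=\phi(v)$. For odd $n$, we average over the pair $x$ and $x+\pi$. In both parities this gives

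$$
qG(u)=\big\langle\ln|1-u^q\phi(v)^q|\big\rangle. \tag{A.1}
$$

This is finite for every $u$, because $1-uf$ is real analytic and not identically zero.

For $0\le u\le1$, the integrand decreases strictly with $u$. Hence $G$ decreases continuously from $0$ to $G(1)=-\ln t_c$.

For $u\ge1$, define $\Psi=\phi^{-q}$. This function decreases from $\infty$ to $1$ on $(0,1]$, so $u^q=\Psi(v_0)$ for a unique $v_0\in(0,1]$. We factor

$$
|1-u^q\phi(v)^q|=\phi(v)^q\,|v-v_0|\int_0^1\big|\Psi'\big(v+\tau(v_0-v)\big)\big|\,d\tau .
$$

The arcsine law gives $\langle\ln|v-v_0|\rangle=-\ln4$ for every $v_0\in[0,1]$. Therefore

$$
qG(u)=q\langle\ln\phi\rangle-\ln4+\left\langle\ln\int_0^1\big|\Psi'\big(v+\tau(v_0-v)\big)\big|\,d\tau\right\rangle. \tag{A.2}
$$

For $\beta>0$, with $z=\beta v^{n/2}$,

$$
|\Psi'(v)|=\frac{qn\tanh\beta}{2v}\;\phi(v)^{1-q}\;\frac{z}{\sinh^2z}.
$$

Each of the three factors is positive and non-increasing in $v$, and the first is strictly decreasing. At $\beta=0$, one has $|\Psi'|=(qn/2)v^{-qn/2-1}$, which is also strictly decreasing.

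Increasing $u$ lowers $v_0$, so it strictly increases the last term of Eq. (A.2). The inner integral equals $|\Psi(v)-\Psi(v_0)|/|v-v_0|$, which diverges as $v_0\to0$. By monotone convergence, $G$ increases continuously from $G(1)$ to $+\infty$ on $[1,\infty)$.

The condition $G(\lambda/t)<-\ln t$ now gives the three cases of the theorem. For odd $n$, the function $G$ is even, which covers the other sign of $t_1$. For even $n$, the function $G(-u)=\langle\ln(1+uf)\rangle$ increases strictly for $u\ge0$. ∎

### A.2. Closed forms and limits

Jensen's formula gives $\langle\ln|1-\kappa\cos x|\rangle=\ln|(1+\sqrt{1-\kappa^2})/2|$ for complex $\kappa$. The factorization $1-u\cos^nx=\prod_{\kappa^n=u}(1-\kappa\cos x)$ then yields Eq. (6).

By Eq. (A.1), $\ln t_c=-q^{-1}\langle\ln(1-|f|^q)\rangle$. Let $w=\cos^nx$. For $0<|w|<1$, the value $|f|$ decreases with $n$, and

$$
\beta\,\partial_\beta\ln|f|=\frac{2\beta|w|}{\sinh2\beta|w|}-\frac{2\beta}{\sinh2\beta}>0 .
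$$

This proves the monotonicity statements. Continuity in $\beta$ follows from dominated convergence.

At $\beta=0$, expanding the logarithm gives $\ln t_c=q^{-1}\sum_{\ell\ge1}M_{qn\ell}/\ell$. The inequality $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$ gives $M_j\le\sqrt{2/(\pi j)}$, and Wallis' formula shows that the ratio of the two sides tends to one. Dominated convergence gives the first limit in Eq. (7).

For $\beta>0$, one has $1-f=\sinh[\beta(1-w)]/(\sinh\beta\cosh\beta w)$. Hence

$$
-\ln(1-f)=\beta(w+|w|)-\ln2+\ln(1-e^{-2\beta})+\ln(1+e^{-2\beta|w|})-\ln\big(1-e^{-2\beta(1-w)}\big).
$$

The last three terms are integrable, and each tends monotonically to zero almost everywhere as $\beta\to\infty$. Since $\langle w+|w|\rangle=2M_n/q$, the second limit follows.

## Appendix B. Proof of Theorem 2

We use the following standard facts [12,16]. The equilibrium measure of $K$ is the probability measure $d\sigma_K=|P(r)|\,dr/(\pi\sqrt{|R(r)|})$ on $K$, and

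$$
g_K(z)-g_K(0)=\int\ln|1-z/r|\,d\sigma_K(r). \tag{B.1}
$$

The function $g_K$ is continuous, zero on $K$, and positive and harmonic elsewhere. It equals $\ln|z|+O(1)$ at infinity. Both $g_K$ (locally uniformly) and $\sigma_K$ (weakly) depend continuously on the endpoints. Differentiating Eq. (B.1) twice shows that $g_K''<0$ on $\mathbb R\setminus K$.

### B.1. Necessity

Suppose that $\gamma<0$ on $W_*$. The extension $\gamma(z)=\int\ln|t-zy|\,d\mu(y)$ is subharmonic on $\mathbb C$ and is at most $\ln(1+|z|)+O(1)$. Thus $\gamma-g_K$ is subharmonic and bounded above on the connected domain $\mathbb C\setminus K$.

By upper semicontinuity, its upper limit at every point of $W_*$ is negative. The remaining boundary points are the endpoints and infinity, and they form a finite set. The extended maximum principle [12, Theorem 3.6.9] allows such an exceptional set, so $\gamma\le g_K$.

Equality at an interior point would force $\gamma\equiv g_K$ on the domain, which contradicts the negative boundary limits. Hence $\ln t=\gamma(0)<g_K(0)$, proving part 1.

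In the odd class, $\gamma$ is even. In the even class, $\gamma\ge\ln t$ for $\lambda\le0$. These facts prove the "only if" statements in part 3.

### B.2. Sufficiency

Assume that $\ln t<g_K(0)$. We carry out the construction in one of three cases:

- (Z) the pattern is arbitrary, and the profile is to have zero mean;
- (O) $W_*=-W_*$;
- (E) $W_*\subset(0,\infty)$.

We work with the distribution of $f/t$, so that $\gamma=\ln t+\int\ln|1-\lambda y|\,d\mu(y)$. The plan is to realize all nearby patterns approximately, and then to correct the endpoints with a fixed-point argument.

**Step 1: a family of explicit distributions.** Let $\mathbf a^*$ be the prescribed vector of endpoints, and let $\mathcal B=\{\mathbf a:\max_i|a_i-a_i^*|\le\rho\}$. In case (O), keep only the symmetric vectors. Write $K_{\mathbf a}$, $g_{\mathbf a}$ and $\sigma_{\mathbf a}$ for the corresponding objects.

Choose $\rho$ so small that, throughout $\mathcal B$, the points $0,a_1,\dots,a_{2k}$ are more than $2\rho$ apart and $g_{\mathbf a}(0)>\ln t$. Then choose $\eta>0$ such that, throughout $\mathcal B$:

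- $\eta<g_{\mathbf a}(0)-\ln t$;
- $\eta<g_{\mathbf a}(\lambda)$ at all real $\lambda$ whose distance from $K_{\mathbf a}$ is at least $\rho/2$.

Put $m_{\mathbf a}=\ln t/(g_{\mathbf a}(0)-\eta)\in(0,1)$. Let $\mu_{\mathbf a}$ consist of mass $1-m_{\mathbf a}$ at $y=0$, together with the image of $m_{\mathbf a}\sigma_{\mathbf a}$ under $y=1/r$. By Eq. (B.1), its exponent is

$$
\gamma_{\mathbf a}(\lambda)=m_{\mathbf a}\,[g_{\mathbf a}(\lambda)-\eta]. \tag{B.2}
$$

Strict concavity shows that $\gamma_{\mathbf a}$ has exactly two simple zeros in each bounded gap of $K_{\mathbf a}$, and one in each unbounded gap. These $2k$ zeros $z_i(\mathbf a)$ are continuous in $\mathbf a$. They avoid $K_{\mathbf a}\cup\{0\}$ and satisfy $|z_i(\mathbf a)-a_i|<\rho/2$.

By compactness, there are constants $0<d<\rho/2$ and $0<c<1$, independent of $\mathbf a$, with the following properties. The intervals $[z_i-d,z_i+d]$ are disjoint, and their union $J_{\mathbf a}$ is at distance at least $d$ from $K_{\mathbf a}\cup\{0\}$. Moreover,

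$$
|\gamma_{\mathbf a}'|\ge c\ \text{ on }J_{\mathbf a},\qquad
|\gamma_{\mathbf a}|\ge c\ \text{ on }\mathbb R\setminus\operatorname{int}J_{\mathbf a}. \tag{B.3}
$$

**Step 2: smoothing and fixing the mean.** Let $\chi_\epsilon(\xi)=\epsilon^{-1}\chi(\xi/\epsilon)$, where $\chi$ is a smooth probability density of compact support. Take $\chi$ even in cases (Z) and (O), and supported in $[1,2]$ in case (E).

Let $Y$ bound $|y|$ on the supports of all $\mu_{\mathbf a}$, let $\bar y_{\mathbf a}$ be the mean of $\mu_{\mathbf a}$, and put $D=2Y/\epsilon$. Define

$$
y_{\mathbf a}=-\frac{1-\epsilon}{\epsilon}\,\bar y_{\mathbf a}\quad\text{in cases (Z) and (O)},\qquad y_{\mathbf a}=D\quad\text{in case (E)}.
$$

Let $\varsigma_{\mathbf a}$ be the arcsine law on $I_{\mathbf a}=[y_{\mathbf a}-D,y_{\mathbf a}+D]$, and set

$$
\tilde\mu_{\mathbf a}=(1-\epsilon)\,\mu_{\mathbf a}*\chi_\epsilon+\epsilon\,\varsigma_{\mathbf a}. \tag{B.4}
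$$

This measure has zero mean in case (Z), is symmetric in case (O), and is supported on $[0,2D]$ in case (E). For small $\epsilon$, the interior of $I_{\mathbf a}$ contains both the support of the first term and the set $\{1/\lambda:\lambda\in J_{\mathbf a}\}$.

The exponent of $\tilde\mu_{\mathbf a}$ is

$$
\tilde\gamma_{\mathbf a}(\lambda)=(1-\epsilon)\int\chi_\epsilon(\xi)\left[\ln|1-\lambda\xi|+\gamma_{\mathbf a}\Big(\frac{\lambda}{1-\lambda\xi}\Big)\right]d\xi+\epsilon\,[\ln t+B_{\mathbf a}(\lambda)], \tag{B.5}
$$

where $B_{\mathbf a}(\lambda)=\int\ln|1-\lambda y|\,d\varsigma_{\mathbf a}(y)$.

The arcsine potential $\int\ln|s-y|\,d\varsigma_{\mathbf a}(y)$ equals $\ln(D/2)$ on $I_{\mathbf a}$. Everywhere on the real line it is at least $\ln[\max(D,|s-y_{\mathbf a}|)/2]$. Since $|y_{\mathbf a}|\le D$, this gives

$$
-\ln4\le B_{\mathbf a}(\lambda)\le\ln(1+2D|\lambda|),\qquad B_{\mathbf a}(\lambda)=\ln(D|\lambda|/2)\ \text{ on }J_{\mathbf a}.
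$$

As $\epsilon\to0$, we have $\epsilon\ln D\to0$. Therefore $\tilde\gamma_{\mathbf a}\to\gamma_{\mathbf a}$ uniformly on bounded sets, and $\tilde\gamma'_{\mathbf a}\to\gamma'_{\mathbf a}$ uniformly on $J_{\mathbf a}$. Both limits are uniform in $\mathbf a$.

We must also exclude windows at large $|\lambda|$. The smoothed equilibrium part is supported in $|y|\ge y_0>0$, and its mass is bounded below. Its contribution thus tends uniformly to $+\infty$ as $|\lambda|\to\infty$. The smoothed atom contributes at least a fixed constant, because $\int\ln|1-u\xi|\,\chi(\xi)\,d\xi$ is continuous in $u$ and tends to $+\infty$ as $|u|\to\infty$. The arcsine part contributes at least $-\ln4$.

Hence there is a $\Lambda$, independent of $\mathbf a$ and of small $\epsilon$, such that $\tilde\gamma_{\mathbf a}\ge1$ for $|\lambda|\ge\Lambda$. We enlarge $\Lambda$ so that $J_{\mathbf a}\subset(-\Lambda,\Lambda)$. We then fix $\epsilon$ so that the error in the exponent on $[-\Lambda,\Lambda]$, and the error in its derivative on $J_{\mathbf a}$, are both below $c/2$.

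**Step 3: a smooth profile.** For $0\le\vartheta\le\pi$, let

$$
X_{\mathbf a}(\vartheta)=\pi\,\tilde\mu_{\mathbf a}\big([y_{\mathbf a}+D\cos\vartheta,\ y_{\mathbf a}+D]\big).
$$

This is a smooth increasing bijection of $[0,\pi]$. Its slope is at least $\epsilon$, and it equals $\epsilon$ near both ends. Define

$$
F_{\mathbf a}(\cos x)=y_{\mathbf a}+D\cos X_{\mathbf a}^{-1}(x),\qquad 0\le x\le\pi .
$$

By construction, $F_{\mathbf a}(\cos x)$ has distribution $\tilde\mu_{\mathbf a}$.

Near $x=0$, the right-hand side is $y_{\mathbf a}+D\cos(x/\epsilon)$. This is an analytic function of $\cos x$ with positive derivative, and the same holds near $x=\pi$. Thus $F_{\mathbf a}$ is smooth on $[-1,1]$, and $F'_{\mathbf a}>0$.

The convolution in Eq. (B.4) turns weak continuity in $\mathbf a$ into continuity of all derivatives of the smoothed density. So $\mathbf a\mapsto F_{\mathbf a}$ is continuous into $C^2[-1,1]$. In case (O) the function $F_{\mathbf a}$ is odd, and in case (E) it satisfies $F_{\mathbf a}(-1)=0$.

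**Step 4: a polynomial profile.** Let $F_{\mathbf a,M}$ be the Bernstein polynomial of degree $M$ of $F_{\mathbf a}$ on $[-1,1]$. Bernstein approximation preserves oddness and endpoint values. It converges in $C^2$, uniformly on compact subsets of $C^2$ [17].

In case (Z), we also subtract the constant $\langle F_{\mathbf a,M}(\cos x)\rangle$, which tends uniformly to zero. For large $M$, the derivatives of all these functions have a common positive lower bound.

The exponent of a profile $F(\cos x)$ is $\ln t+\ln|\lambda|+U_F(1/\lambda)$, where $U_F(s)=\langle\ln|s-F(\cos x)|\rangle$. We check that it converges together with the derivative we need.

*Values.* The lower bound on $F'$ implies that $|s-F(\cos x)|<\tau$ has probability $O(\sqrt\tau)$, uniformly in $s$. Replacing $|s-F|$ by $\max(|s-F|,\tau)$ therefore changes $U_F$ by $O(\sqrt\tau)$. The truncated logarithm is Lipschitz, so $U_{F_{\mathbf a,M}}\to U_{F_{\mathbf a}}$ uniformly on $\mathbb R$.

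*Derivatives.* For $s=F(v_0)$ with $|v_0|<1$, the identity $\langle\ln|\cos x-v_0|\rangle=-\ln2$ gives

$$
U_F(s)=-\ln2+\left\langle\ln\int_0^1F'\big(\cos x+\tau(v_0-\cos x)\big)\,d\tau\right\rangle .
$$

Convergence of $F$ in $C^2$ thus implies uniform convergence of $U_F'$ on compact subsets of the interior of $I_{\mathbf a}$. This covers all $s=1/\lambda$ with $\lambda\in J_{\mathbf a}$.

Both limits are uniform in $\mathbf a$. We fix $M$ so that the error in the exponent on $\mathbb R$, and the error in its derivative on $J_{\mathbf a}$, are both below $c/2$.

By Eq. (B.3), the exponent of $F_{\mathbf a,M}$ now has exactly one zero $Z_i(\mathbf a)$ in each interval of $J_{\mathbf a}$, and no other real zero. It is negative exactly on $\bigcup_i(Z_{2i-1},Z_{2i})$. The zeros are continuous in $\mathbf a$, and $|Z_i(\mathbf a)-a_i|<\rho$.

**Step 5: exact endpoints.** The continuous map

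$$
\mathbf a\mapsto\mathbf a^*+\mathbf a-\mathbf Z(\mathbf a)
$$

sends the compact convex set $\mathcal B$ into itself. This includes case (O), where $\mathbf Z(\mathbf a)$ is symmetric. Brouwer's theorem gives a fixed point, at which $\mathbf Z(\mathbf a)=\mathbf a^*$.

In cases (Z) and (O), take $f=tF_{\mathbf a,M}(\cos x)$. This profile has zero mean, and in case (O) it contains only odd powers.

In case (E), take $f=tF_{\mathbf a,M}(2\cos^2x-1)$. This has the same distribution as $tF_{\mathbf a,M}(\cos x)$. It is a non-negative polynomial in $\cos^2x$ with no constant term.

In each case $W=W_*$. ∎

## Appendix C. Sum rule and proof of Theorem 3

The argument adapts the harmonic-measure proof of Kolmogorov's inequality for conjugate functions [18]. First let $\mu$ be supported in $[0,\infty)$ and not concentrated at $0$. With principal logarithms, define

$$
\Phi(z)=t\exp\int\log(1-zy/t)\,d\mu(y),\qquad h(z)=\log\frac{\Phi(z)+1}{\Phi(z)-1}.
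$$

For $\operatorname{Im}z>0$, one has $-\pi<\arg\Phi<0$, and hence $0<\operatorname{Im}h<\pi$. For some $\lambda_0>0$, the function $\Phi$ is analytic, real and greater than one on $(-\infty,\lambda_0)$. Thus $h$ is real there. Also,

$$
h(0)=\ln\frac{t+1}{t-1},\qquad h(-s)\to0\quad(s\to\infty).
$$

Since $\operatorname{Im}h$ is bounded, it is the Poisson integral of its boundary values $\theta(\lambda)$ [18]. The corresponding representation of $h$ gives

$$
h(0)-h(-s)=\frac1\pi\int_{\lambda_0}^\infty\left(\frac1\lambda-\frac1{\lambda+s}\right)\theta(\lambda)\,d\lambda .
$$

Letting $s\to\infty$ and using monotone convergence gives the integral in Eq. (11).

For almost every $\lambda>0$, one has $\Phi(\lambda+i0)=e^{\gamma-i\pi p}$. This differs from $\pm1$ almost everywhere, because $h$ has finite boundary values almost everywhere. Hence

$$
\frac{\Phi+1}{\Phi-1}=\frac{2e^{\gamma}}{|\Phi-1|^2}\,\big(\sinh\gamma+i\sin\pi p\big),
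$$

which identifies $\theta$ and completes the proof of Eq. (11).

We have $\theta\ge0$ almost everywhere, and $\theta>\pi/2$ almost everywhere on $W$. Equation (11) therefore gives the first bound in Eq. (10) for the even class. If $\mu$ is concentrated at $0$, then $W$ is empty and the bound is immediate.

For a general modulation and $\lambda>0$, replacing $y$ by $\max(y,0)$ cannot increase $\gamma$. It can therefore only enlarge $W\cap(0,\infty)$, so the same bound holds.

For symmetric $\mu$,

$$
2\gamma(\lambda)=\int\ln|t^2-\lambda^2y^2|\,d\mu(y).
$$

This is the even-class problem with parameters $t^2$ and $\lambda^2$. Since $d(\lambda^2)/\lambda^2=2\,d\lambda/\lambda$, the second bound follows.

Finally, Theorem 2 realizes every single window allowed by Eq. (9). In the first case it does so with either an even-class or a zero-mean profile, and in the second case with an odd-class profile. Letting $b/a$ approach its limit shows that both bounds are exact suprema. ∎
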